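\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\change}{\mathit{change}}
\newcommand{\post}{\mathit{post}^*}
\newcommand{\val}{\mathit{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Long-Run Average Behaviour of Probabilistic\\ Vector Addition Systems without Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\'azdil, Kiefer, Ku\v{c}era and Novotn\'y proved that in a \emph{stable} two-counter probabilistic vector addition system with states (pVASS), the pattern frequency vector exists almost surely, takes finitely many values, and can be approximated. We remove the stability hypothesis. For every two-counter pVASS the vector is a discrete random variable, with ``undefined'' as a possible value, and its distribution can be approximated to any precision. We characterize the runs on which it is undefined and identify the only source of infinitely many values; both phenomena occur. We also prove the conjecture of the same authors that frequencies can oscillate robustly with three counters. Finally, we show that approximation is impossible in general: it fails for one fixed pVASS.
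\end{abstract}

\section{Introduction}

A probabilistic vector addition system with states (pVASS) is a finite automaton that updates non-negative counters. Its rules have constant weights, and each step picks an enabled rule with probability proportional to its weight. The model is equivalent to discrete-time stochastic Petri nets. Quantities such as throughput and utilization are determined by how often each \emph{pattern} occurs, where the pattern of a configuration records the control state and which counters are zero. The \emph{pattern frequency vector} $F_\A$ of a run of a pVASS $\A$ collects the limit frequencies of all patterns. It equals $\bot$ if some limit does not exist.

Br\'azdil, Kiefer, Ku\v{c}era and Novotn\'y~\cite{BKKN} asked whether $F_\A$ is defined almost surely, whether it is discrete, and whether its distribution can be approximated. They gave positive answers for one counter, and for two counters under a \emph{stability} hypothesis, which forbids certain mean drifts to vanish. Drifts often vanish for structural reasons, such as symmetry or conservation of tokens, so stability excludes some very simple nets. Our results are as follows.

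\smallskip
\textbf{1.} For \emph{every} two-counter pVASS, $F_\A$ is discrete and its distribution can be approximated in total variation (Theorem~\ref{thm:main}). The other two conclusions of the stable case do not survive: $F_\A$ can be undefined almost surely, and it can take infinitely many values. Each failure is confined to one explicit situation, and it is decidable whether $F_\A$ is defined almost surely.

\textbf{2.} For the three-counter pVASS proposed in~\cite{BKKN}, we have $F_\A=\bot$ almost surely for an open set of weights (Theorem~\ref{thm:three}). This was conjectured there on the basis of simulations.

\textbf{3.} Result~1 does not extend to all dimensions. For one fixed pVASS, no algorithm distinguishes the initial configurations with $\Pb(F_\A=\bot)\ge 0.9$ from those with $\Pb(F_\A=\bot)\le 0.1$ (Theorem~\ref{thm:undec}).
\smallskip

The first result has three ingredients.

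\smallskip
\textbf{(a)} By monotonicity, almost every run either becomes a run of a one-counter pVASS or enters a \emph{sector}, a set of configurations with a single type of behaviour along each axis.

\textbf{(b)} If counters may take the value $\infty$, the configuration space becomes compact. Limit frequencies then come from invariant measures with non-negative mean counter change. There are so few of these that most cases can be settled, effectively, without tail bounds.

\textbf{(c)} When the interior drift is zero, we build Lyapunov functions that decide recurrence and positive recurrence, including at the two critical parameter values.
\smallskip

All errors in this paper are absolute, and we give no complexity bound. The least dimension in which approximation fails remains open, as does the discreteness of $F_\A$ for three or more counters.

\smallskip\noindent
\textbf{Related work.}
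The closest work is~\cite{BKKN}, whose one-counter results we use. Two-counter pVASS are two-dimensional quasi-birth-and-death processes. Ozawa~\cite{Oz} classifies the recurrence of such processes under irreducibility assumptions, and leaves open the cases of zero interior drift and critical boundary drift. For random walks without control states these cases are classical~\cite{FMM,AFM,AIM}, as is the use of induced chains on the boundary. The exponent $\alpha$ and the harmonic function in our zero-drift analysis come from work of Varadhan and Williams on reflected Brownian motion~\cite{VW,Wi}. Da~Costa, Menshikov and Wade~\cite{CMW} treat walks with inhomogeneous boundary layers, without control states and for $\alpha\neq0$. Correcting a counter by a solution of a Poisson equation is standard; see~\cite{BKK,BKKNK} for counter automata. Approximating stationary distributions by linear programs is surveyed in~\cite{KTSB}.

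Gamarnik~\cite{Ga} proved that stationary distributions of constrained random walks are uncomputable. His walks have exact zero tests, which pVASS lack. Finkel, Haddad and Ye~\cite{FHY} obtain undecidability results for Petri nets whose weights depend polynomially on the marking. Our simulation is closest to that of Gamarnik and Katz~\cite{GK}, who embed counter machines into the deterministic Skorokhod problem. Ours must also withstand random noise forever.

\section{Preliminaries}\label{sec:prelim}

A \emph{pVASS} $\A$ of dimension $d$ consists of a finite set $Q$ of control states and finitely many rules $(p,\kappa,q)\in Q\times\{-1,0,1\}^d\times Q$ with positive integer weights. We may assume that every state has an outgoing rule. A \emph{configuration} is a pair $c=pv\in Q\times\N^d$, and $|c|$ is its largest counter. The rule $(p,\kappa,q)$ is \emph{enabled} in $pv$ if $v+\kappa\ge0$, and it leads to $q(v+\kappa)$. The Markov chain $\M_\A$ chooses among the enabled rules in proportion to their weights, and stays put if there are none. We write $c_0,c_1,\dots$ for a run, $\Pb_c$ and $\E_c$ for probability and expectation when $c_0=c$, and $\post(c)$ for the set reachable from $c$. The \emph{drift} of a function $f$ is $\Delta f(c)=\E_cf(c_1)-f(c)$, and $\change(c)$ is the drift of the counter vector.

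The \emph{pattern} of $pv$ is obtained by replacing every positive entry of $v$ by $*$. The vector $F_\A$ is the limit of the empirical distribution of the patterns of $c_0,\dots,c_{n-1}$, or $\bot$ if there is no limit. A real vector is \emph{computable} if we have an algorithm approximating it to any precision.

Ignoring the counters gives a finite Markov chain $\C_\A$ on $Q$. The \emph{effect} of a path of rules is the sum of its vectors. A bottom strongly connected component (BSCC) $S$ of $\C_\A$ has an invariant distribution $\mu_S$. Its \emph{trend} $t_S$ is the mean effect of one step under $\mu_S$.

For $d=2$ we call the counters $x$ and $y$. The one-counter pVASS $\A_i$ keeps counter $i$ and treats the other counter as an integer-valued payoff that never disables a rule. Thus $\A$ behaves like $\A_2$ as long as $x>0$, and like $\A_1$ as long as $y>0$. We use the following known facts.

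\begin{itemize}
\item[(K1)] For a one-counter pVASS one can compute finitely many computable vectors $F_i$ such that, from every configuration, almost all runs are partitioned into events of computable probability, with $F_\A=F_i$ on the $i$-th event \cite[Section~III]{BKKN}.
\item[(K2)] An infinite BSCC $R\subseteq S\times\N$ of $\M_{\A_i}$ is positive recurrent, null recurrent or transient according as $t_S(i)$ is negative, zero or positive. In the first case return times have exponential tails~\cite{LR,BKK}, and the sign of the mean payoff is decidable \cite[Section~IV]{BKKN}. The probabilities of first reaching counter value zero in a given state are effectively given algebraic numbers~\cite{EWY}.
\item[(K3)] For $d=2$, the reachability relation is effectively definable in Presburger arithmetic~\cite{LS}.
\item[(K4)] If $U$ is closed under increasing the counters, then almost every run either visits $U$ infinitely often or reaches a configuration from which $U$ is unreachable~\cite{ABM}.
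\end{itemize}

We also use two standard properties of Markov chains. If a set is reached with probability bounded away from zero from infinitely many positions of a run, then almost surely it is visited infinitely often. Almost every run with $|c_n|\not\to\infty$ enters a recurrent BSCC of $\M_\A$ and visits all of its configurations.

Extend $\M_\A$ to the countable compact space $Q\times(\N\cup\{\infty\})^d$ by putting $\infty\pm1=\infty$. For $d=2$ the new configurations form copies of $\M_{\A_1}$, $\M_{\A_2}$ and $\C_\A$, and we identify them with these chains. The pattern and $\change$ are continuous functions, and $\Delta f$ is continuous whenever $f$ is. A \emph{limit measure} of a run is a weak limit point of the measures $\frac1n\sum_{k<n}\delta_{c_k}$. The limit points of the pattern frequencies are exactly the pattern distributions of the limit measures.

\begin{lemma}\label{lem:limit}
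Almost surely, every limit measure $\mu$ is invariant and satisfies $\mu(\change)\ge0$. If the run enters a positive recurrent BSCC of $\M_\A$, then $\mu$ is its stationary distribution and $\mu(\change)=0$. Otherwise $\mu(Q\times\N^d)=0$.
\end{lemma}

\begin{proof}
If $f$ has bounded increments, the strong law for martingales gives
\[
f(c_n)-\sum_{k<n}\Delta f(c_k)=o(n)\quad\text{almost surely.}
\]
Applied to a countable dense set of continuous functions, this gives invariance. Applied to the counters, which are non-negative, it gives $\mu(\change)\ge0$. The rest follows from the ergodic theorem for countable chains, since finite configurations are isolated points and a recurrent run returns to the same counter values infinitely often.
\end{proof}

\section{Results for two-counter pVASS}\label{sec:two}

Fix a two-counter pVASS $\A$. Our aim is the following theorem. Balanced and conservative sectors are introduced in Definition~\ref{def:sector}, and cores in Lemma~\ref{lem:core}.

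\begin{theorem}\label{thm:main}
From $\A$ one can compute a finite or infinite list $F_1,F_2,\dots$ of computable vectors such that the following holds for every initial configuration $c$.
\begin{itemize}
\item[(a)] Almost surely $F_\A\in\{\bot,F_1,F_2,\dots\}$. Given $c$ and a rational $\varepsilon>0$, one can compute a finitely supported rational distribution $(P_\bot,P_1,P_2,\dots)$ such that the law of $F_\A$ is within total variation distance $\varepsilon$ of $P_\bot\delta_\bot+\sum_iP_i\delta_{F_i}$.
\item[(b)] Up to a null set, $F_\A=\bot$ exactly on the runs that enter the core of a balanced sector. It is decidable whether $\Pb_c(F_\A=\bot)=0$.
\item[(c)] All but finitely many $F_i$ are rational. If $\A$ has no conservative sector, then the list is finite and its length is computable.
\end{itemize}
\end{theorem}

Put $m=2|Q|$ and $b=m+m|Q|$. A configuration $c$ is \emph{thin} if one of the counters is positive throughout $\post(c)$, or one of the counters is at most $b$ throughout $\post(c)$. Thinness is preserved by transitions and is decidable by (K3). From a thin configuration, $\A$ behaves like one of four one-counter pVASS: $\A_1$, $\A_2$, or $\A$ with one counter stored in the control state. So (K1) applies to thin configurations.

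A BSCC $S$ of $\C_\A$ is \emph{two-sided} if each counter is increased by some cycle of $S$ and decreased by some cycle of $S$.

\begin{lemma}\label{lem:reduce}
Almost every run visits a thin configuration, or a configuration $q(x,y)$ with $x,y\ge m$ and $q$ in a two-sided BSCC.
\end{lemma}

\begin{proof}
Consider the runs that avoid thin configurations. By (K4), almost all of them visit both $\{x>b\}$ and $\{y>b\}$ infinitely often. Suppose such a run reaches a configuration from which $U=\{x,y\ge m\}$ is unreachable. Later it has a segment on which $x$ grows from $m$ to $b$ without falling below $m$, and there $y<m$. Among the first visits of this segment to $x=m,\dots,b$, two agree in the control state and in $y$. So the run executes a cycle with effect $(a,0)$, where $a>0$. Similarly it later executes a cycle with effect $(0,a')$, where $a'>0$. Repeating each of them $m$ more times reaches $U$, a contradiction.

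By (K4), $U$ is therefore visited infinitely often. From $U$ a BSCC of $\C_\A$ is reachable in fewer than $|Q|$ steps, so the run enters a BSCC $S$.

If no cycle of $S$ decreases $y$, then every path in $S$ decreases $y$ by less than $|Q|$. The configurations of $U$ over $S$ are then thin. If no cycle of $S$ increases $y$, let $\varphi(q)\in[0,|Q|)$ be the largest $y$-effect of a path from $q$. The non-negative integer $y+\varphi(q)$ never increases, so the rules that decrease it are used finitely often. By (K4), the run reaches a configuration after which they can never be enabled. From there $y$ stays in a window of fewer than $|Q|+1$ values, so that configuration is thin. The same holds for $x$. Hence $S$ is two-sided.
\end{proof}

Let $S$ be two-sided, write $t=t_S$, and let $\Lambda\subseteq\Z^2$ be the group generated by the effects of the cycles of $S$. Fix $s\in S$, and for each $q\in S$ let $e_q$ be the effect of some path from $s$ to $q$. Transitions preserve the coset $v-e_q+\Lambda$ of a configuration $qv$. The configurations over $S$ with a given coset form a \emph{sheet}.

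Fix a sheet and $i\in\{1,2\}$. Call a configuration $q(k)$ of $\A_i$ \emph{high} if $q\in S$, $k\ge m$, and $k-e_q(i)$ lies in the $i$-th projection of the coset. Any two high configurations are mutually reachable. Indeed, the $i$-th effects of closed paths form a submonoid of $\Z$ with elements of both signs, hence a group. So we can walk to a simple increasing cycle, iterate it many times, follow a path of any required admissible effect to a simple decreasing cycle, iterate that, and walk to the target. The margin $m=2|Q|$ keeps the counter non-negative.

Let $R_i$ be the set of configurations of $\A_i$ reachable from the high ones. It contains configurations with counter zero, because $S$ has a decreasing cycle. We call side $i$ \emph{closed} if $R_i$ is strongly connected, and \emph{leaky} otherwise. On a leaky side, every element of $R_i$ can reach an element from which level $m$ is unreachable.

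For a closed side we define the mean payoff $\tau_i$. If $t(i)<0$, then $R_i$ has a stationary distribution $\nu_i$, and $\tau_i$ is the mean change of the other counter under $\nu_i$. If $t(i)\ge0$, we put $\tau_i=t(3-i)$; in this case $\mu_S$ is the only invariant distribution on $R_i\cup S$. In both cases the payoff per step of $\A_i$ on $R_i$ tends to $\tau_i$ almost surely, as in Lemma~\ref{lem:limit}.

\begin{definition}\label{def:sector}
The \emph{sector} of a sheet is the set $X$ of its configurations $q(x,y)$ with $q(x)\in R_1$ and $q(y)\in R_2$. The sector is
\begin{itemize}
\item \emph{planar} if $\Lambda$ has rank two;
\item \emph{diagonal} if $\Lambda=\Z(a_1,a_2)$ with $a_1,a_2>0$, and \emph{antidiagonal} if $\Lambda=\Z(a_1,-a_2)$ with $a_1,a_2>0$;
\item \emph{conservative} if it is antidiagonal and both sides are closed;
\item \emph{balanced} if it is planar, both sides are closed, $t(1),t(2)<0$, and $\tau_1=\tau_2=0$.
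\end{itemize}
\end{definition}

Sectors are semilinear and closed under transitions. Each is planar, diagonal or antidiagonal, and only finitely many are planar. By Lemma~\ref{lem:reduce}, almost every run visits a thin configuration or a sector. We will use the following consequence of the definitions, and its mirror image:
\begin{equation}\label{eq:leak}
\parbox{0.82\textwidth}{if side 2 is leaky, then every $q(x,0)\in X$ with $x$ large can reach a thin configuration by a path of bounded length.}
\end{equation}
The bounds depend only on $\A$, since there are finitely many possible sets $R_2$.

\begin{remark}
A closed side is a type~II region in the terminology of~\cite{BKKN}. For such a side, stability requires that both components of $t$ are non-zero, and that $\tau_i\ne0$ if $t(i)<0$. This excludes balanced sectors. It also excludes conservative ones, where either $t=0$, or $t(i)<0$ and $\tau_i=0$ for some $i$. So for stable $\A$, Theorem~\ref{thm:main} gives the conclusions of \cite[Theorem~2]{BKKN}.
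\end{remark}

\begin{remark}
Both exceptional cases occur. Take one state with loops $(1,0)$, $(0,1)$, $(-1,-1)$ of weights $1,1,2$, which is an assembly-like queue in the sense of~\cite{Ha}. Here $t=(-\frac14,-\frac14)$ and $x-y$ is a martingale. So $\N^2$ is the core of a balanced sector, and $F_\A=\bot$ almost surely.

Next take two states $s,p$ and four rules of weight~1: $(s,(1,0),s)$, $(s,(1,0),p)$, and the loops $(1,-1)$ and $(-1,1)$ at $p$. From $s(0,0)$, the run enters $p$ at $p(n,0)$ with probability $2^{-n}$. The pattern $p(*,0)$ then has frequency $1/(2n)$, so $F_\A$ takes infinitely many values.
\end{remark}

\begin{lemma}\label{lem:rankone}
Only finitely many diagonal sheets contain non-thin configurations, and each of them behaves like a one-counter pVASS. Antidiagonal sectors are finite, and those that are not conservative contain only finitely many non-thin BSCCs in total.
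\end{lemma}

\begin{proof}
On a diagonal sheet, $a_2x-a_1y$ is constant up to a bounded term that depends on the state. For all but finitely many sheets, which we can list, the constant is so large in absolute value that one counter is always positive.

A diagonal sheet consists of the configurations $q(v_q+k(a_1,a_2))$ with $k\in\N$, where $v_q$ is the least vector that occurs with $q$. By minimality of the $v_q$, each rule changes $k$ by at most one. The rule is enabled exactly when the new value of $k$ is non-negative. The pattern depends only on $q$ and on whether $k=0$. So the sheet is a one-counter pVASS with counter $k$.

On an antidiagonal sheet, $a_2x+a_1y$ is constant up to a bounded term, so the sheet is finite. A non-thin BSCC meets both axes. If a side is leaky, then \eqref{eq:leak} rules this out once the constant is large.
\end{proof}

From now on, $X$ is a planar sector.

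\begin{lemma}\label{lem:core}
$X$ contains finitely many non-thin BSCCs of $\M_\A$, and at most one of them is infinite. This one, called the \emph{core}, contains arbitrarily large configurations on each axis.
\end{lemma}

\begin{proof}
Let $K\subseteq X$ be a non-thin BSCC, and fix $N\ge m$. If $q(x,y)\in K$ and $y<N$, then $q(y)$ can reach level $m$ in $\A_2$. Hence it can reach level $N$, by a path whose length is bounded in terms of $N$. By this and its mirror image, if $K$ contains a sufficiently large configuration, then it contains one with $x,y\ge N$.

In that case some closed path in $K$ uses every rule of $S$. So every rule can be undone by a path of opposite effect, and every element of $\Lambda$ is the effect of a closed path. It follows that there is an $N_0$ such that all configurations of the sheet with $x,y\ge N_0$ are mutually reachable. Indeed, since $\Lambda$ has rank two, we can follow the straight segment between two such configurations by hops of bounded size, and realize the hops by finitely many fixed paths.

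Taking $N=N_0$, we see that at most one non-thin BSCC leaves a certain finite set. That BSCC contains all configurations of the sheet with $x,y\ge N_0$. From those with $y$ bounded and $x$ large, a path of bounded length leads to $y=0$. The other axis is symmetric.
\end{proof}

The next two theorems handle the vanishing drifts. They are proved in Appendix~\ref{app:two}, and they also hold with the counters exchanged. We write $F_S$ for the vector that gives the pattern $q(*,*)$ frequency $\mu_S(q)$ for each $q\in S$.

\begin{theorem}\label{thm:critical}
Suppose side 2 is closed, $t(2)<0$ and $\tau_2=0$. Let $T$ be the first time at which $x=0$. There is a constant $C$ such that, for all $c=q(x,0)\in X$ and $n\ge1$,
\[
\E_c\min(T,n)\le Cx\sqrt n\qquad\text{and}\qquad \E_c\,y_T\le C .
\]
In particular $T<\infty$ almost surely. If $x\ge C$, then $\inf_{n\ge1}\sqrt n\,\Pb_c(T>n)>0$.
\end{theorem}

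\begin{theorem}\label{thm:zero}
Suppose $t=0$ and side 1 is closed. If side 2 is leaky, then almost no run in $X$ has both $|c_n|\to\infty$ and $y_n>0$ for all large $n$. If side 2 is closed, there is a real number $\alpha$, whose comparisons with $0$ and $2$ are decidable, such that:
\begin{itemize}
\item[(a)] If $\alpha<0$, then for every $\delta>0$ one can compute $N$ such that $\Pb_c(F_\A=F_S)\ge1-\delta$ for all $c\in X$ with $|c|\ge N$.
\item[(b)] If $\alpha\ge0$, then almost every run in $X$ enters a recurrent BSCC.
\item[(c)] If $0\le\alpha\le2$, then the core, if it exists, is null recurrent, and $F_\A=F_S$ almost surely on it.
\item[(d)] If $\alpha>2$, then the core, if it exists, has a stationary distribution $\pi$, and one can compute rationals $C,\lambda>0$ with $\sum_c\pi(c)|c|^\lambda\le C$.
\end{itemize}
\end{theorem}

Compactness gives two tools for computing approximations.

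\begin{lemma}\label{lem:escape}
For every $\delta>0$ one can compute $N$ with the following properties.
\begin{itemize}
\item If side 2 is closed and $\tau_2>0$, then from every $q(x,0)\in X$ with $x\ge N$, the counter $x$ stays positive with probability at least $1-\delta$. The same holds with the counters exchanged.
\item If $t(1),t(2)>0$, then from every $q(x,y)\in X$ with $x,y\ge N$, both counters stay positive with probability at least $1-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For the first claim, work in $\A_2$. The invariant distributions on the compact set $R_2\cup S$ are the mixtures of $\mu_S$ and, if $t(2)<0$, of $\nu_2$. Choose a rational $\lambda\ge0$ with $t(1)-\lambda t(2)>0$; if $t(2)\ge0$, then $\lambda=0$ works. The drift of $x-\lambda y$ then has positive mean under every invariant distribution.

It follows that for some $k$, the expected increase of $x-\lambda y$ in $k$ steps is at least $1$ from every point of $R_2\cup S$. Otherwise the averaged $k$-step occupation measures from bad starting points would have an invariant limit point with non-positive mean drift. For a given $k$ the condition is a finite check, since all levels above $k$ behave alike. So $k$ can be found by search. Azuma's inequality now gives a computable $N$ such that $x-\lambda y$ ever falls $N$ below its initial value with probability at most $\delta$. As $x\ge x-\lambda y$, the claim follows.

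For the second claim, apply the same argument in $\C_\A$ to each counter.
\end{proof}

We call the configurations in Lemma~\ref{lem:escape} \emph{$\delta$-escapes}. From a $\delta$-escape, the law of $F_\A$ is within $\delta$ of the corresponding law for $\A_1$ or $\A_2$.

\begin{lemma}\label{lem:lp}
Let $K$ be a core with stationary distribution $\pi$. Let $\varphi_1,\varphi_2,\dots$ be a computable sequence of rational-valued functions, each depending only on the state and on the counters truncated at a known level. Suppose $\pi$ is the only invariant distribution $\mu$ on the closure of $K$ with $\mu(\varphi_j)\ge0$ for all $j$. Then the pattern distribution of $\pi$ is computable.
\end{lemma}

\begin{proof}
Let $\Pi_N$ be the set of distributions $\mu$ on the closure of $K$ such that $\mu(\varphi_j)\ge0$ for $j\le N$, and $\mu(\Delta f)=0$ for every $f$ that depends only on the state and the counters truncated at $N$. These conditions involve only a finite truncation of $K$, which is computable by (K3). So the least and greatest mass of a pattern over $\Pi_N$ are values of rational linear programs. The sets $\Pi_N$ are compact and decrease to $\{\pi\}$. Hence these two values enclose the true mass and converge to it.
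\end{proof}

Call a side \emph{open} if it is leaky, or if it is closed with $\tau_i>0$.

\begin{lemma}\label{lem:open}
Suppose $X$ has an open side, and let $\delta>0$. Almost every run in $X$ visits a thin configuration, a finite BSCC or a $\delta$-escape.
\end{lemma}

\begin{proof}
Let $G$ be the set of these configurations, and say that side 2 is open. From every large configuration with $y=0$, the set $G$ is reachable by a path of bounded length. If a run does not tend to infinity, it visits all of some BSCC. That BSCC is thin, finite or the core, and in each case it meets $G$.

Now consider the runs that tend to infinity and avoid $G$. Almost all of them have $y>0$ eventually. Suppose also $x>0$ eventually, so that the run eventually follows $\C_\A$. There a counter with $t(i)\le0$ reaches zero almost surely, because $S$ is two-sided. Hence $t(1),t(2)>0$, both counters tend to infinity, and the run visits a $\delta$-escape.

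So we may assume that $x=0$ infinitely often. Then side 1 is not open, so it is closed with $\tau_1\le0$. Moreover $t(1)\le0$ by (K2). If $\tau_1<0$, then $y$ cannot stay positive, by the law of large numbers in $\A_1$. If $\tau_1=0$ and $t(1)<0$, the same follows from Theorem~\ref{thm:critical}. In the remaining case $t=0$. Then side 2 is leaky, and Theorem~\ref{thm:zero} shows that these runs have probability zero.
\end{proof}

\begin{lemma}\label{lem:closed}
Suppose $X$ has no open side and $t\ne0$. Then almost every run in $X$ enters a recurrent BSCC. On the core $K$, if it exists, the following holds almost surely.
\begin{itemize}
\item[(a)] If $\tau_1,\tau_2<0$, then $F_\A$ equals a fixed computable vector.
\item[(b)] If $\tau_i=0$ and $\tau_{3-i}<0$, then $F_\A$ is the pattern distribution of $\nu_i$.
\item[(c)] If $\tau_1=\tau_2=0$, then $X$ is balanced and $F_\A=\bot$. The limit measures are exactly the mixtures of $\nu_1$ and $\nu_2$.
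\end{itemize}
\end{lemma}

\begin{proof}
If $t\ge0$, then $(\tau_2,\tau_1)=t$ and some side is open. So $t$ has a negative component. Moreover, $\tau_i=0$ implies $t(i)<0$, since otherwise $t(3-i)=0$ and $t\ge0$.

An invariant measure on $R_1\cup R_2\cup S$ has the form $a_0\mu_S+a_1\nu_1+a_2\nu_2$, where $a_i=0$ if $t(i)\ge0$. Its mean change is $a_0t+(a_2\tau_2,a_1\tau_1)$. This is non-negative only if
\begin{equation}\label{eq:weights}
a_0=0\qquad\text{and}\qquad a_1\tau_1=a_2\tau_2=0 .
\end{equation}

In case (a), \eqref{eq:weights} forces $a_0=a_1=a_2=0$. By Lemma~\ref{lem:limit}, almost every run enters a positive recurrent BSCC. For the same reason, the stationary distribution of $K$ is the only invariant distribution on the closure of $K$ with $\mu(\change)\ge0$. So Lemma~\ref{lem:lp} applies.

In cases (b) and (c), say $\tau_2=0$. From every configuration of $X$, the counter $y$ reaches zero almost surely. This follows from the law of large numbers if $\tau_1<0$, and from Theorem~\ref{thm:critical} if $\tau_1=0$. From $y=0$, Theorem~\ref{thm:critical} shows that the finite set $\{x=0,\ y\le2C\}$ is reached with probability at least $1/2$. So almost every run enters a recurrent BSCC. The core is null recurrent, because $\E_cT=\infty$ for its large configurations with $y=0$. By Lemma~\ref{lem:limit} and \eqref{eq:weights}, every limit measure on $K$ is $\nu_2$ in case (b), and a mixture of $\nu_1$ and $\nu_2$ in case (c).

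It remains to prove oscillation in case (c). Take a path in $K$ from the axis $x=0$ to some $q(x,0)$ with $x\ge C$. Let $c^*$ be its last configuration with $x=0$. By Theorem~\ref{thm:critical},
\begin{equation}\label{eq:long}
\Pb_{c^*}(x_1,\dots,x_n>0)=\Omega(n^{-1/2}).
\end{equation}

Let $D$ consist of $c^*$ and the configurations $c\in K$ on the axes with $|c|\le2C$. From an axis configuration outside $D$, wait until the other axis is hit, and repeat until $D$ is reached. Each passage ends in a configuration of expected size at most $C$, hence in $D$ with probability at least $1/2$. Summing the first bound of Theorem~\ref{thm:critical} over the passages, the hitting time $T_D$ satisfies $\E_c\min(T_D,n)=O((|c|+1)\sqrt n)$ on the axes.

From any fixed configuration an axis is reached in finite expected time, since $t(1)<0$. The number of visits to $D$ between two visits to $c^*$ has finite mean. Therefore the return time $\rho$ to $c^*$ satisfies $\E_{c^*}\min(\rho,n)=O(\sqrt n)$. By Wald's identity, the expected number of visits to $c^*$ up to time $n$ is $\Omega(\sqrt n)$.

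Fix an integer $M\ge2$. For $0\le j\le n$, the events ``$c_j=c^*$ and $x>0$ during the next $Mn$ steps'' are disjoint. By \eqref{eq:long}, with probability $\Omega(M^{-1/2})$, uniformly in $n$, the counter $x$ has no zero in the time interval $(n,Mn]$. So with positive probability this happens for infinitely many $n$. On that event the lower limit of the frequency of $\{x=0\}$ is at most $1/M$.

This lower limit is shift-invariant, hence almost surely constant on the recurrent class $K$. So it is zero. As $\nu_1(x=0)>0$, the measure $\nu_2$ is a limit measure. By symmetry, so is $\nu_1$. Consecutive frequencies differ by $O(1/n)$, so all mixtures occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a planar sector \emph{recurrent} if it satisfies the hypothesis of Lemma~\ref{lem:closed} or of Theorem~\ref{thm:zero}(b). For $\delta>0$, let $G_\delta$ consist of
\begin{itemize}
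\item the thin configurations, the diagonal sectors and the finite BSCCs;
\item the $\delta$-escapes and the configurations provided by Theorem~\ref{thm:zero}(a);
\item the cores of the recurrent sectors.
\end{itemize}
Membership in $G_\delta$ is decidable by (K2), (K3) and Theorem~\ref{thm:zero}. Almost every run visits $G_\delta$, by Lemmata \ref{lem:reduce}, \ref{lem:rankone}, \ref{lem:open}, \ref{lem:closed} and Theorem~\ref{thm:zero}. For the case $\alpha<0$, note that a bounded run almost surely enters a finite BSCC.

The list consists of the following vectors:
\begin{itemize}
\item the vectors given by (K1) for the four one-counter pVASS of thin configurations and for the finitely many relevant diagonal sheets, which include the pattern distributions of the $\nu_i$;
\item the vectors $F_S$;
\item the pattern distributions of the positive recurrent cores;
\item one rational vector for each finite non-thin BSCC.
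\end{itemize}
A positive recurrent core has a computable vector by Lemma~\ref{lem:closed}(a), or by Theorem~\ref{thm:zero}(d) and Lemma~\ref{lem:lp}. In the latter case we use the constraints $\mu(|c|\ge j)\le C/\lfloor j^\lambda\rfloor$, which exclude mass at infinity.

Only the last group can be infinite. Every non-thin BSCC that is finite lies in a sector, by Lemma~\ref{lem:reduce}, and it meets the axes. So by Lemmata \ref{lem:rankone} and~\ref{lem:core} the group is finite if there is no conservative sector. By (K3) we can enumerate it, and count it when it is finite. This proves (c).

From each configuration of $G_\delta$ we can approximate the law of $F_\A$ within $2\delta$ by a distribution on the list and $\bot$. Given $c$, unfold $\M_\A$ from $c$ until $G_\delta$ has been reached with probability at least $1-\delta$. Average the approximations at the first visits to $G_\delta$, and assign the remaining mass arbitrarily. The error is at most $3\delta$, which proves (a).

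Finally, $\Pb(F_\A=\bot)$ equals $1$ on the cores of balanced sectors, and it is at most $\delta$ on the rest of $G_\delta$. Letting $\delta\to0$ gives the characterization in (b). Reachability of these cores is decidable by (K3).
\end{proof}

\section{Results for three-counter pVASS}\label{sec:three}

The oscillation in a balanced sector depends on the exact equalities $\tau_1=\tau_2=0$. We now show that with three counters, oscillation can persist under perturbation of the weights.

Let $\A$ be the pVASS of \cite[Fig.~2]{BKKN}, with counters $x,y,z$. It has a state $p$ and seven cycles through $p$, which we call \emph{rounds}. A round has at most four transitions, and only the first involves a choice.
\begin{itemize}
\item The \emph{light} rounds have effects $(2,0,0)$, $(0,2,0)$, $(0,0,2)$ and are always enabled.
\item The \emph{medium} rounds have effects $(-1,2,0)$, $(0,-1,2)$, $(2,0,-1)$. They are enabled when $x,y>0$, when $y,z>0$, and when $z,x>0$, respectively.
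\item The \emph{heavy} round has effect $(-1,-1,-1)$ and is enabled when $x,y,z>0$.
\end{itemize}

\begin{theorem}\label{thm:three}
There is $\varepsilon>0$ with the following property. Suppose that each light weight is at most $\varepsilon$ times each medium weight, each medium weight is at most $\varepsilon$ times the heavy weight, and the light weights are within a factor $1+\varepsilon$ of each other. Then $\Pb_c(F_\A=\bot)=1$ for every configuration $c$.
\end{theorem}

\begin{proof}
We make rigorous the picture of doubling phases given in~\cite{BKKN}. Measure time and drifts in rounds. As $\varepsilon\to0$, the round chosen in the patterns $(*,*,*)$, $(*,*,0)$ and $(*,0,*)$ has effect $(-1,-1,-1)$, $(-1,2,0)$ and $(2,0,-1)$, respectively, with probability tending to one. In the pattern $(*,0,0)$ it is a nearly uniform light round. The limiting drifts of
\[
\Phi=2\max(y-z,0)-z
\]
in these four patterns are $1$, $4$, $1$ and $2/3$. So for small $\varepsilon$:
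\begin{itemize}
\item[(i)] if $x>0$, then $\Delta\Phi\ge0.6$, and $\Delta z\le-0.99$ when $z>0$;
\item[(ii)] if $x,y>0$, then $\Delta x=-1\pm0.01$ and $\Delta(y-3z)=2\pm0.01$, and $\Delta z\le0.01$ when $z=0$.
\end{itemize}

A \emph{phase of size $n$} starts in $p(x_0,y_0,0)$ with $2x_0+y_0=n$, and ends at the first time $T$ with $x_T=0$. Call it \emph{successful} if the martingale parts of $\Phi$, $x$, $y-3z$ and $z$ stay within $n^{2/3}$ up to time $\min(T,n)$. By Azuma's inequality, this has probability at least $1-1/n$ for large $n$.

Consider a successful phase with $n$ large, and let $k\le\min(T,n)$. Applying (i) from the last zero of $z$ gives $z_k=O(n^{2/3})$. By (i) also $y_k\ge\Phi_k/2>0$, except during the first $O(n^{2/3})$ rounds. Hence (ii) gives
\[
x_k=x_0-k\pm0.01k+o(n),\qquad y_k=y_0+2k\pm0.01k+o(n).
\]
Thus $T\le0.51n$, $T=x_0\pm0.01n$ and $y_T=n\pm0.02n$. The two bounds on $\Delta z$ show that $z>0$ in at most $0.02T+o(n)$ rounds.

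The end of the phase is the start of a new phase, with $(y,z,x)$ in the roles of $(x,y,z)$. Its size is $n'=2y_T+z_T\in[1.9n,2.1n]$. If successful, it lasts at least $0.4n'$ rounds. So there is an $n_0$ such that, from a first phase of size at least $n_0$, all phases succeed with probability at least $1/2$.

On this event, every phase after the first takes at least a constant fraction of the time elapsed so far. In every third phase, $z=0$ in most rounds. In the phases just before those, $z$ is positive until the end. So the frequency of the configurations $p(x,y,0)$ has no limit, and $F_\A=\bot$.

From any configuration, the run almost surely reaches $p$ with some counter zero, because $x+y+z$ has negative drift while all counters are positive. At most $n_0$ suitable light rounds then start a phase of size at least $n_0$. So $\Pb_c(F_\A=\bot)$ is bounded away from zero uniformly in $c$. The event is shift-invariant, so L\'evy's zero-one law shows that its probability is one.
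\end{proof}

\section{Results for pVASS with many counters}\label{sec:many}

\begin{theorem}\label{thm:undec}
There are a pVASS $\A$ with a distinguished counter, an undecidable set $H\subseteq\N^2$, and a computable map $u\mapsto c_u$ from $\N^2$ to configurations, such that the following holds with probability at least $0.9$ from $c_u$.
\begin{itemize}
\item If $u\in H$, then $F_\A\ne\bot$ and the distinguished counter reaches zero.
\item If $u\notin H$, then $F_\A=\bot$ and the distinguished counter stays positive.
\end{itemize}
In particular, no algorithm approximates $\Pb_c(F_\A=\bot)$, or the probability that the distinguished counter reaches zero, within $1/3$.
\end{theorem}

A pVASS can test a counter for zero only with a constant probability of error. The next lemma cancels this error exactly in expectation.

\begin{lemma}\label{lem:realize}
Let $f:\{0,*\}^d\to\Q^d$ satisfy $f(\sigma)_k>0$ whenever $\sigma_k=0$. There are a rational $\lambda>0$ and a $d$-counter pVASS with a state $p$ such that, from every configuration with pattern $p\sigma$, the run returns to $p$ within a bounded number of steps, with expected counter change $\lambda f(\sigma)$. No counter falls by more than one during such a round.
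\end{lemma}

\begin{proof}
The pVASS first reads the counters one at a time. With weight $K$ it decrements the counter, restores it and records $*$. With weight $1$ it records $0$. Let $\Pi(\sigma,\sigma')$ be the probability that $\sigma$ is read as $\sigma'$. The matrix $\Pi$ tends to the identity as $K\to\infty$. So for large $K$ the function $g=\Pi^{-1}f$ also satisfies $g(\sigma')_k>0$ whenever $\sigma'_k=0$.

Choose $\lambda$ so that all entries of $\lambda g$ lie in $[-1,1]$. Having read $\sigma'$, the pVASS changes each counter $k$ by the sign of $g(\sigma')_k$ with probability $\lambda|g(\sigma')_k|$. Only counters recorded as $*$ are decremented, and those are positive. The expected change is $\lambda(\Pi g)(\sigma)=\lambda f(\sigma)$.
\end{proof}

What remains is martingale noise, of order about $\sqrt t$ at time $t$. In Appendix~\ref{app:many} we prove Theorem~\ref{thm:undec} by simulating a Minsky machine whose data are ratios of quantities that grow faster than this noise.

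\appendix

\section{Proofs of Section~\ref{sec:two}}\label{app:two}

\subsection{Proof of Theorem~\ref{thm:critical}}

Up to time $T$ we may work in $\A_2$. There are finitely many choices of $q$, so we fix one, and we assume $x\ge1$. Cut the run at its returns to $q(0)$. Let $\ell_j$ be the length of the $j$-th excursion and $\xi_j$ its $x$-effect. The pairs $(\ell_j,\xi_j)$ are independent and identically distributed, and $|\xi_j|\le\ell_j$. By (K2), $\ell_1$ has an exponential tail. Also $\E\xi_1=\tau_2\E\ell_1=0$.

The variance of $\xi_1$ is positive. Otherwise every closed path in $R_2$ would have $x$-effect zero. Then so would every closed path of $S$ with $y$-effect zero, since it can be executed at a high level. Combining closed paths whose $y$-effects have opposite signs would show that all cycle effects are collinear. But $\Lambda$ has rank two.

Put $Z_j=x+\xi_1+\dots+\xi_j$ and $\sigma'=\min\{j:Z_j\le0\}$. We use two classical facts about integer random walks with mean zero and finite positive variance \cite[Chapter~IV]{Sp}. First, $\E\min(\sigma',n)=O(x\sqrt n)$. Second, the expected number $g(x,k)$ of visits to $k\ge1$ before $\sigma'$ is $O(k)$, uniformly in $x$.

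Since $T\le\ell_1+\dots+\ell_{\sigma'}$, Wald's identity gives
\[
\E\min(T,n)\le\E\ell_1\cdot\E\min(\sigma',n)=O(x\sqrt n).
\]

Let $B$ be the sum of the lengths $\ell_j$ over all $j\le\sigma'$ with $\ell_j\ge Z_{j-1}$. Then
\[
\E B=\sum_{k\ge1}g(x,k)\,\E[\ell_1;\ \ell_1\ge k]=O(1),
\]
uniformly in $x$. The excursion that contains $T$ contributes to $B$, so $y_T\le B$. This gives the second bound.

Finally, let $\sigma=\min\{j:\ell_j\ge Z_{j-1}\}$. Then $\sigma\le\sigma'$, $\sigma\le T$ and $|Z_\sigma|\le2B$. Optional stopping at $\min(\sigma,n)$ gives, for fixed large $x$,
\begin{align*}
\E[Z_n;\ \sigma>n]&\ge x-2\E B\ge1,\\
\E[Z_n^2;\ \sigma>n]&\le x^2+\E\xi_1^2\cdot\E\min(\sigma,n)=O(\sqrt n).
\end{align*}
By the Cauchy--Schwarz inequality, $\Pb(T>n)\ge\Pb(\sigma>n)=\Omega(n^{-1/2})$. \qed

\subsection{Proof of Theorem~\ref{thm:zero}}

All constants in this subsection are computable, including those in the $O$-terms.

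\paragraph{Interior corrections.}
Since $t=0$, the Poisson equation on $S$ gives rational vectors $w(q)$ such that $z=(x,y)+w(q)$ has drift zero when $x,y>0$. Let $\delta z$ be its increment in one step, and let $\Sigma$ be the $\mu_S$-average of $\E[\delta z\,\delta z^{\top}]$. A second Poisson equation gives rational symmetric matrices $M(q)$ with
\begin{equation}\label{eq:cov}
\E[\delta z\,\delta z^{\top}]+\Delta M=\Sigma\qquad\text{when }x,y>0 .
\end{equation}
The matrix $\Sigma$ is positive definite, since a vector in its kernel is orthogonal to every $\delta z$, and hence to $\Lambda$.

\paragraph{Boundary corrections.}
Suppose side 2 is closed, and work in $\A_2$. By (K2), $R_2$ is recurrent. Watched at level zero, it is a finite irreducible chain with an algebraic transition matrix $P_0$. Let $d$ be the drift of $z$ at level zero, and let $u_2$ be the mean of $d$ under the stationary distribution of $P_0$. Solve $d+P_0g_2-g_2=u_2$ at level zero. Extend $g_2$ to $R_2$ by taking its expected value at the first visit to level zero. Then $g_2$ is bounded, and
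\begin{equation}\label{eq:refl}
\Delta g_2=0\ \text{ when }y>0,\qquad \Delta(z+g_2)=u_2\ \text{ when }y=0 .
\end{equation}

The second coordinate of $u_2$ is positive. Otherwise the second coordinate of $z+g_2$ would be superharmonic and bounded below on a recurrent chain, hence constant. But it is unbounded.

Next we show that $g_2$ converges exponentially fast as $y\to\infty$. Take a cycle with $y$-effect $-e<0$, rotated so that it first reaches $-e$ at its end. Let $q^*$ be its initial state, and consider a level $y\ge m$ at which $q^*(y)$ is high. Let $k$ be a large fixed multiple of $e$. From any element of $R_2$ at level $y+k$, a path of bounded length leads to $q^*(y+k)$. Iterating the cycle then first reaches level $y$ in state $q^*$.

So from all levels $\ge y+k$, the first passage to level $y$ occurs in $q^*$ with probability at least some fixed $p>0$. By \eqref{eq:refl}, the oscillation of each coordinate of $g_2$ on the levels $\ge y+k$ is at most $1-p$ times its oscillation on the levels $\ge y$. After subtracting a constant, we get $g_2=O(e^{-\eta y})$ for some $\eta>0$.

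Put $\chi_2=e^{-\eta z(2)}\bigl(1+\frac12\eta^2M(q)_{22}\bigr)$. By \eqref{eq:cov}, after decreasing $\eta$ we have
\begin{equation}\label{eq:layer}
\Delta\chi_2=e^{-\eta z(2)}\bigl(\tfrac12\eta^2\Sigma_{22}+O(\eta^3)\bigr)=\Omega(e^{-\eta y})\qquad\text{when }y>0 .
\end{equation}
Define $u_1,g_1,\chi_1$ symmetrically, with the same $\eta$.

\paragraph{The exponent.}
Change coordinates linearly so that $\Sigma=I$, transforming $z$, $M$, $g_i$ and $u_i$ accordingly. Identify the plane with $\mathbb{C}$ so that the quadrant becomes the wedge $0\le\arg z\le\omega$, where $0<\omega<\pi$ and the axis $y=0$ has argument $0$. Since the $u_i$ point inwards,
\[
\arg u_2=\tfrac\pi2+\theta_2,\qquad \arg u_1=\omega-\tfrac\pi2-\theta_1,\qquad\text{with }|\theta_1|,|\theta_2|<\tfrac\pi2 .
\]
If side 2 is leaky, we put $g_2=0$ and choose $u_2$ so that $\theta_2=-\theta_1$. Define
\[
\alpha=(\theta_1+\theta_2)/\omega .
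\]
This number is computable, and $e^{i\omega}$ and $e^{i\alpha\omega}$ are algebraic. For $k\in\{0,2\}$, we have $\alpha=k$ exactly when $e^{i\alpha\omega}=e^{ik\omega}$ and $|\alpha\omega-k\omega|<1$. So the comparisons of $\alpha$ with $0$ and $2$ are decidable.

Write $r=|z|$. Let $h=\operatorname{Re}(e^{-i\theta_2}z^\alpha/\alpha)$ if $\alpha\ne0$, and $h=\operatorname{Re}(e^{-i\theta_2}\log z)$ if $\alpha=0$. The function $h$ is harmonic on a slightly larger wedge. Its derivative in direction $u$ is $\operatorname{Re}(e^{-i\theta_2}z^{\alpha-1}u)$. This vanishes for $u=u_2$ on $\arg z=0$, and for $u=u_1$ on $\arg z=\omega$. In the wedge, $\alpha\arg z-\theta_2$ lies between $-\theta_2$ and $\theta_1$. Hence
\begin{equation}\label{eq:h}
\alpha h=\Theta(r^\alpha)\ \text{ if }\alpha\ne0,\qquad h=\cos\theta_2\cdot\log r+O(1)\ \text{ if }\alpha=0 .
\end{equation}

We perturb $h$ by a term of lower order, so that the critical values of $\alpha$ are covered as well. Choose a rational $\beta\in(\alpha-1,\alpha)$ with $\beta\neq0$, and with $\beta>2$ if $\alpha>2$. For $a\in\mathbb{C}$, the function
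\[
h_1=-r^\beta/\beta^2+\operatorname{Re}(az^\beta)
\]
has Laplacian $-r^{\beta-2}$. We choose $a$ so that the derivatives of $h_1$ along $u_2$ and $u_1$ equal $-r^{\beta-1}$ on the respective boundary rays. This prescribes $\operatorname{Re}(au_2)$ and $\operatorname{Re}(ae^{i(\beta-1)\omega}u_1)$. The two conditions are independent, because the arguments of $u_2$ and $e^{i(\beta-1)\omega}u_1$ differ by $\pi+(\alpha-\beta)\omega\in(\pi,2\pi)$.

\begin{lemma}\label{lem:lyap}
There are functions $V_+,V_-$ on $X$ and a radius $r_0$ such that, for $r\ge r_0$,
\[
V_\pm=\pm h(z)+O(r^\beta),\qquad \Delta V_\pm\le-\tfrac14r^{\beta-2},
\]
and the increments of $V_\pm$ are $O(r^{\alpha-1})$. If side 2 is leaky, the drift bound is asserted only for $y>0$.
\end{lemma}

\begin{proof}
Let $f=\pm h+h_1$. Its derivatives of order $k=1,2,3$ are $O(r^{\alpha-k})$. Choose $\gamma$ with $\alpha-2<\gamma<\beta-1$. Outside a finite set, on which we put $V_\pm=0$, define
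\[
V_\pm=f(z)+\tfrac12\operatorname{tr}\bigl(M(q)D^2f(z)\bigr)+(g_1+g_2)\cdot\nabla f(z)-r^\gamma(\chi_1+\chi_2).
\]
Then $V_\pm=f(z)+O(r^{\alpha-1})$, which gives all claims except the drift bound. For that, assume $x\ge y$; the other case is symmetric. The terms with $g_1$ and $\chi_1$ are then exponentially small in $r$.

Let $y>0$. By Taylor's formula and \eqref{eq:cov}, the first two terms together have drift
\[
-\tfrac12r^{\beta-2}+O(r^{\alpha-3}).
\]
Since $\Delta g_2=0$, the term $g_2\cdot\nabla f$ has drift $O(r^{\alpha-2}e^{-\eta y})$. By \eqref{eq:layer}, the term $-r^\gamma\chi_2$ has drift $-\Omega(r^\gamma e^{-\eta y})$ for large $r$. This absorbs the previous term because $\gamma>\alpha-2$. The bound follows since $\beta-2>\alpha-3$.

Let $y=0$. Then $z$ is within bounded distance of the boundary ray. By \eqref{eq:refl},
\[
\Delta V_\pm=u_2\cdot\nabla f(z)+O(r^{\alpha-2})+O(r^\gamma)=-r^{\beta-1}+O(r^\gamma).
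\]
The bound follows since $\gamma<\beta-1$.
\end{proof}

\paragraph{Conclusion of the proof.}
If $\alpha\ge0$, then $V_+\to\infty$ as $r\to\infty$, by \eqref{eq:h}. A supermartingale that is bounded below cannot tend to infinity. So almost no run tends to infinity while eventually staying where the drift bound holds. This proves (b). It also proves the claim for a leaky side 2, where $\alpha=0$.

If $\alpha<0$, then $V_-=\Theta(r^\alpha)$ is positive for large $r$. Fix a large radius $r_1$. By optional stopping, the probability of reaching $\{r\le r_1\}$ from radius $r$ is $O(r^\alpha)$. No positive recurrent BSCC lies within $\{r>r_1\}$, since there $V_-$ is bounded and has strictly negative drift. By (K2), $\mu_S$ is the only invariant distribution on $R_1\cup R_2\cup S$. So Lemma~\ref{lem:limit} gives $F_\A=F_S$ for almost all runs that stay in $\{r>r_1\}$. This proves (a).

If $\alpha>2$, then $V_+$ is bounded below, and $\Delta V_+\le C-\frac14r^{\beta-2}$ on all of $X$ for a computable $C$. By Foster's criterion and the associated moment bound \cite[Theorem~14.3.7]{MT}, the core is positive recurrent and $\pi(r^{\beta-2})\le4C$. This proves (d).

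Finally, let $0\le\alpha\le2$, and suppose the core has a stationary distribution $\pi$. Put $U=\max(-V_--C_0,0)$, with $C_0$ so large that $U=0$ for $r\le r_0$. Then $U\to\infty$ as $r\to\infty$. We have $\Delta U\ge0$ everywhere, and $\Delta U>0$ wherever $U>0$. Since $2\alpha-2\le\alpha$, the squared increments of $U$ are at most $C(1+U)$.

Let $\psi_N(u)=\int_0^u\max(1-s/N,0)\,ds$. This function is bounded, so $\Delta\psi_N(U)$ has $\pi$-mean zero. For large $N$, the value $\psi_N(U)$ does not change in one step when $U>2N$. Taylor's formula therefore gives
\[
\pi\bigl(\psi_N'(U)\,\Delta U\bigr)\le C\,\pi\Bigl(\frac{1+U}{N}\,\one_{U\le2N}\Bigr).
\]
As $N\to\infty$, the right side tends to zero by dominated convergence. The left side increases to $\pi(\Delta U)$, which is positive because the core is infinite. This contradiction shows that the core is null recurrent. Lemma~\ref{lem:limit} then gives $F_\A=F_S$, which proves (c). \qed

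\section{Proofs of Section~\ref{sec:many}}\label{app:many}

We prove Theorem~\ref{thm:undec}. Fix a Minsky machine with two registers whose set $H$ of halting inputs is undecidable. We may assume that each instruction tests one register for zero and has two \emph{branches}. A branch adds some $(\delta_1,\delta_2)\in\{-1,0,1\}^2$ to the registers, and then moves to an instruction or halts. Put $\delta_0=0$, $L=2^{20}$ and $G=L^3$.

\subsection{The construction}

Replace each branch by a chain of 19 \emph{locations}, and add a halting location $h$. The first locations of the two branches of an instruction are \emph{siblings}. The \emph{successor} of a location is the next one in its chain. The successors of a last location are the two siblings of the next instruction, or $h$.

There is a \emph{control counter} $p_\ell$ for each location $\ell$, and $p_h$ is the distinguished counter. The current location will be the one whose counter is near zero. There are also six \emph{data counters} $a_i,b_i$ for $i=0,1,2$. Put $\val_i=a_i+Gb_i$. A value $n_i$ of register $i$ will be represented by $\val_i/\val_0\approx G^{n_i}/2$.

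We use the following update vectors.
\begin{itemize}
\item $B_i$ subtracts $1$ from $b_i$ and adds $G$ to $a_i$.
\item $A_i$ subtracts $1$ from $a_i$ and adds $1$ to $b_i$. For $i=1,2$ it also adds $G-1$ to the first location of the zero branch of every instruction that tests register $i$. The vector $A_0$ adds $G-1$ to the first location of every non-zero branch.
\end{itemize}

For $\ell\ne h$, let $v_\ell$ be the sum of a control part and three \emph{commands} $C_0,C_1,C_2$. The control part is $-1$ on the successors of $\ell$, is $0$ on $\ell$ and its sibling (if any), and is $L$ on all other control counters. The command $C_i$ is $A_i$ if $\ell$ occupies one of the first $5+\delta_i$ of the positions $3,5,7,9,11,13$ of its branch. Otherwise $C_i=B_i$. The vector $v_h$ is $0$ on $p_h$ and $L$ on all other counters.

Call a pattern \emph{regular} if at most two control counters are zero, no pair $a_i,b_i$ is zero together, and $a_i=0$ occurs only when the counters of all first locations are positive. Let $\one$ be the indicator vector of the control counters. On regular patterns put
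\begin{equation}\label{eq:f}
f=-\one+2\sum_{\ell:\,p_\ell=0}(\one+v_\ell)-5\sum_{i:\,a_i=0}A_i-5\sum_{i:\,b_i=0}B_i .
\end{equation}
On the other patterns put $f=(1,\dots,1)$. In \eqref{eq:f}, the entry of a zero control counter is at least $-1+2$, and the entry of a zero data counter is at least $-4+5$. So Lemma~\ref{lem:realize} applies, and it yields $\A$.

Consider an instruction that tests register $i$, with first locations $\ell_0$ (zero branch) and $\ell_+$ (non-zero branch). Every term of \eqref{eq:f} preserves
\[
J=p_{\ell_0}-p_{\ell_+}-\val_i+\val_0 .
\]

Given an input $(n_1,n_2)$, choose a large integer $t_0$. Start in state $p$ with
\[
b_0=b_1=b_2=0,\qquad a_0=2\lceil t_0^{0.8}\rceil,\qquad a_i=G^{n_i}a_0/2\quad(i=1,2).
\]
Let $\ell$ be the last location of a dummy branch that leads to the initial instruction, and set $p_\ell=0$. Set the other control counters to $Lt_0$, and then adjust the counters $p_{\ell_0}$ so that every $J$ is zero.

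\subsection{Correctness}

Let each round last $\lambda$ time units, and start the clock at $t_0$. At the ends of rounds, the counter vector equals its initial value, plus the time integral of $f$, plus a martingale with bounded increments. By Azuma's inequality, if $t_0$ is large then with probability at least $0.9$ this martingale has norm at most $t^{0.6}$ at all times $t\ge t_0$. The rest of the argument is deterministic on this event.

Constants in $O$-terms depend only on the machine and its input. The $o$-terms refer to $t_0\to\infty$, uniformly over the run. All bounds are effective, so a suitable $t_0$ is computable from the input.

A \emph{phase} in location $\ell$ starts at a time $t$ when $p_\ell$ reaches zero. It ends when the counter of a successor reaches zero. Let $\ell^-$ be the previous location and put $\eta=t^{0.6}$. We show by induction that the phases follow the computation of the machine, that only regular patterns occur, and that at the start of each phase:
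\begin{itemize}
\item[(I1)] All control counters are at most $1.5Lt$. All except those of $\ell$, $\ell^-$ and their siblings are at least $0.9Lt$.
\item[(I2)] For each $i$, the data counter decremented by the $i$-th command of $\ell^-$ is $O(\eta)$.
\item[(I3)] Up to a factor $1+o(1)$, $\val_i$ is its initial value times $G^{k_i}$, where $k_i$ is the number of earlier phases with command $A_i$. Moreover $\eta=o(\val_i)$ and $\val_i=o(t)$.
\end{itemize}

These hold initially. Consider a phase with $\ell\ne h$. Follow it until the pattern becomes irregular, or a control counter other than $p_\ell,p_{\ell^-}$ vanishes, or time $2Lt$ is reached. If $\ell$ is at position 19, 1 or 2, stop also when some $a_i$ vanishes. Let $s$ be the time elapsed in the phase, and let $Y_u$ be the part of this time during which counter $u$ is zero.

\paragraph{The current location.}
The counter $p_\ell$ has drift $-1$ when positive and $+1$ when zero, since $\one+v_{\ell^-}$ vanishes at $\ell$. Looking back to its last zero gives $p_\ell=O(\eta)$, and hence $2Y_{p_\ell}=s+O(\eta)$. Therefore $p_{\ell^-}\ge Ls-O(\eta)$, so $Y_{p_{\ell^-}}=O(\eta)$. Thus the change of the counter vector since the start of the phase is
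\begin{equation}\label{eq:phase}
s\,v_\ell-5\sum_i(Y_{a_i}A_i+Y_{b_i}B_i)+O(\eta).
\end{equation}

\paragraph{The data.}
Fix $i$. Let $u$ be the data counter that $C_i$ decrements, and $u'$ the one to which it adds $k\in\{1,G\}$. By \eqref{eq:phase}, $ku+u'$ changes by $O(\eta+Y_{u'})$. Also, $u$ gains at most $O(\eta)$ on any interval during which it is positive. Call a value \emph{large} if it is at least a fixed positive fraction of $\val_i$. By (I2), initially one of $u,u'$ is large and the other is $O(\eta)$.

If $u$ is large, then $u'\ge s-O(\eta)$ until $u$ first vanishes. So until then $u'$ is zero only during the first $O(\eta)$ time units, while $u$ is still large. When $u$ vanishes, $u'$ is large. From any moment at which $u=O(\eta)$ and $u'$ is large, the two facts above show that $u$ stays $O(\eta)$ and $u'$ stays large.

In both cases $u$ and $u'$ are never zero together, $Y_{u'}=O(\eta)$, and $ku+u'$ changes by $O(\eta)$. The counter $u$ vanishes within time $O(\val_i)=o(t)$. After that $u=O(\eta)$, with a constant that does not depend on the constant in (I2). This restores (I2).

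A command $A_i$ is always preceded by $B_i$. So, up to $O(\eta)$, the phase multiplies $\val_i$ by $G$ if $C_i=A_i$, and preserves $\val_i$ if $C_i=B_i$. At positions 19, 1 and 2, the current and previous commands are $B_i$, so no $a_i$ vanishes.

\paragraph{The next location.}
The net coefficient of $A_i$ in \eqref{eq:phase} is $O(\val_i)$. Hence the control counters follow the control part of $v_\ell$ up to an error $o(t)$. In particular, at positions 3 to 18 the counters of all first locations stay positive. So the pattern stays regular at every position.

Each $J$ changes only through the martingale, so $J=O(\eta)$. By (I3), at positions 19, 1 and 2 we have $\val_i/\val_0=(1+o(1))G^{n_i}/2$, where $n_i$ is the current value of the tested register. This ratio is close to $1/2$ if $n_i=0$, and exceeds $2$ otherwise. So the two siblings of the current test differ by much more than $\eta$, and the smaller one belongs to the correct branch. The larger one cannot vanish at these positions.

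Consequently the phase ends when the correct successor vanishes, after a time $T\in[0.8Lt,1.6Lt]$. Each control counter with entry $L$ has gained $LT+o(t)$, which restores (I1).

\paragraph{The scales.}
A phase multiplies $t$ by a factor in $[2^{19},2^{21}]$. So a branch multiplies $t$ by a factor in $[2^{361},2^{399}]$, and $\eta$ by at most $2^{239.4}$. It multiplies $G^{k_i}$ by $G^{5+\delta_i}\in[2^{240},2^{360}]$. Thus $\val_i/t=O(t_0^{-0.2})$ throughout. The relative errors $O(\eta/\val_i)$ decay geometrically from branch to branch, and their sum is $O(t_0^{-0.2})$. This gives (I3) and completes the induction.

\paragraph{The outcome.}
Suppose the machine does not halt. Then $p_h$ stays positive, and some location $\ell$ has infinitely many phases. In each of them $p_\ell=0$ in about half of the rounds, and two phases later $p_\ell$ is never zero. Each phase is longer than all earlier phases together, and rounds have bounded length. So the frequency of the configurations with state $p$ and $p_\ell=0$ has no limit, and $F_\A=\bot$.

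Suppose the machine halts. Then $p_h$ reaches zero at some time $t$. As before, $2Y_{p_h}=s+O((t+s)^{0.6})$ as long as the pattern is regular and no new control counter vanishes. The counters $p_{\ell^-}$ and $b_i$ are then at least $Ls-O((t+s)^{0.6})$, so they are zero only during the first $O(\eta)$ time units. It follows that every counter other than $p_h$ changes by $Ls+O((t+s)^{0.6})$. No further counter vanishes, so these estimates hold for all $s$. Eventually all counters except $p_h$ stay positive, and the run follows a one-counter pVASS. By (K1), $F_\A\ne\bot$ almost surely on this event. \qed

\end{document}
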